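\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subsec}[theorem]{}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\epsilon}
\newcommand{\kx}{k^{\times}}
\newcommand{\Hzr}{{\rm($H$)}}
\newcommand{\nat}{{\rm($\natural$)}}
\newcommand{\Hzrnat}{{\rm($H\natural$)}}

\begin{document}

\title[Hopf algebra domains of GK-dimension two]
{A short proof of the Goodearl--Zhang classification in
Gelfand--Kirillov dimension two}
\author{Claude}
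\date{Autonomous unpublished manuscript}


\begin{abstract}
Goodearl and Zhang determined the affine or noetherian Hopf algebra
domains $H$ of Gelfand--Kirillov dimension two with
$\Ext^1_H(k,k)\ne0$, where $k$ is algebraically closed of
characteristic zero. We give a short proof of their theorem. A nonzero
$\Ext$ class yields two commuting locally finite derivations of $H$,
and the generators of $H$ and their coproducts are read off from these
derivations.
\end{abstract}

\subjclass[2020]{16T05, 16P90, 16P40, 16W25}
\keywords{Hopf algebra, Gelfand--Kirillov dimension, locally finite derivation}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Hopf algebras of small Gelfand--Kirillov dimension are a principal
source of examples in the theory of noetherian Hopf algebras; see the
survey \cite{BZ2}. Following the work of Brown and Zhang in dimension
one \cite{BZ1}, Goodearl and Zhang \cite{GZ1} considered the two
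conditions below on a Hopf algebra $H$.
\begin{enumerate}
\item[\Hzr] {\sf The base field $k$ is algebraically closed of
characteristic zero, $H$ has no zero divisors, and $\GKdim H=2$.}
\item[\nat] {\sf The trivial $H$-module $k$ satisfies
$\Ext^1_H(k,k)\ne0$.}
\end{enumerate}
We keep their abbreviation \Hzrnat\ for the two together. The purpose
of this paper is to give a short proof of their classification.

\begin{theorem}[{\cite[Theorem 0.1]{GZ1}}]
\label{main}
For a Hopf algebra $H$ with \Hzrnat, being noetherian, being affine,
and being isomorphic to a member of the following list are equivalent.
\begin{enumerate}
\item[(I)] $k\Gamma$, for $\Gamma=\ZZ^2$ or
$\Gamma=\ZZ\rtimes\ZZ=\langle x,y\mid xyx^{-1}=y^{-1}\rangle$.
\item[(II)] $U(\fg)$, for $\fg=kx\oplus ky$ with $[x,y]=0$ or $[x,y]=y$.
\item[(III)] $A(n,q)$, for $n\ge0$ and $q\in\kx$
{\rm(Construction \ref{conA})}.
\item[(IV)] $B(n,p_0,\dots,p_s,q)$ {\rm(Construction \ref{conB})}.
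\item[(V)] $C(n)$, for $n\ge2$ {\rm(Construction \ref{conC})}.
\end{enumerate}
The only coincidences in the list, up to isomorphism, are
$A(0,q)\cong A(0,q^{-1})$.
\end{theorem}

The theorem was extended to non-affine Hopf algebras in \cite{GZ2}.
Wang, Zhang and Zhuang showed that \nat\ cannot be omitted
\cite{WZZ1}, and they treated pointed non-PI Hopf domains of
GK-dimension two by cohomological methods \cite{WZZ2}. The recent
preprint \cite{HTWZ} proves that every noetherian Hopf algebra of
finite GK-dimension is affine. We use none of these results, and we know
of no complete proof of Theorem \ref{main} other than the original one.

That proof settles the commutative case by classifying two-dimensional
algebraic groups. In the remaining case it constructs a Hopf quotient
$k[t^{\pm1}]$ or $k[t]$, using the theorems of Cartier--Kostant and
Molnar. It then finds the algebra structure of $H$ and solves for the
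coproduct by comparing coefficients.

We work instead with the $\Ext$ class itself. It defines commuting
locally finite derivations $\delta_l$ and $\delta_r$ of $H$, which
satisfy
\begin{equation}
\label{key}\tag{E0.1.1}
(\delta_r\otimes\id)\Delta=(\id\otimes\delta_l)\Delta .
\end{equation}
This familiar consequence of coassociativity is not used in \cite{GZ1},
and it allows us to find the coproduct before the relations. There are
two possibilities. In the first, the generalized eigenspaces of the two
derivations yield a $\ZZ^2$-grading, and \eqref{key} says that
$\Delta(H_{i,j})\subseteq\bigoplus_c H_{i,c}\otimes H_{c,j}$. If this
grading is diagonal, a dimension count supplies a grouplike generator.
If it is not, the generators are grouplike or skew primitive for
reasons of degree. In the second possibility the derivations are
locally nilpotent. Then there is an element $x$ with $\delta_r(x)=1$,
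and \eqref{key} shows that $x$ can be taken skew primitive with respect
to the grouplike element $\delta_l(x)$.

As a result, no Hopf quotient is constructed and the commutative case
needs no separate treatment. The theorems of Cartier--Kostant and
Molnar are not used. Neither are the two results which control finite
generation in \cite{GZ1}, namely Milnor's theorem on solvable groups
and the affineness of subalgebras of one-dimensional affine domains.
The isomorphism problem for types (III) and (IV) is solved by one
argument, without global dimension.

Our three cases run parallel to \cite[\S6, \S7, \S\S8--11]{GZ1}, and we
retain several ideas from there. These are the constructions, Lemmas
\ref{qbinom}, \ref{drop} and \ref{dimone}, the arithmetic at the end of
Section \ref{offdiag}, and the outline of Lemma \ref{slice}. All of
them are proved below. Bigradings by left and right translation were
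used in this subject in \cite{BZ1,GZ1}. Other debts are noted where
they occur.

\begin{subsec}
\label{conventions}
The field $k$ is always algebraically closed of characteristic zero.
We follow \cite{Mon} for Hopf algebra notation and elementary facts.
Beyond such facts, we quote the following classical results.
\begin{enumerate}
\item[(a)] A prime affine algebra of GK-dimension one is a finite
module over its center \cite{SW}.
\item[(b)] A finite dimensional division algebra over a field of
transcendence degree one over $k$ is commutative (Tsen's theorem,
\cite[\S6.2]{GS}).
\item[(c)] A commutative Hopf algebra is a directed union of affine
Hopf subalgebras \cite[\S3.3]{Wa}, and the connected affine algebraic
groups of dimension one are $k^+$ and $\kx$ \cite[Theorem 10.9]{Bo}.
\item[(d)] A bialgebra has an antipode if it has a coalgebra filtration
whose first term is a subbialgebra with an antipode
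\cite[Lemmas 5.2.10, 5.3.4]{Mon}.
\end{enumerate}
Items (a)--(c) enter only in Lemma \ref{dimone}, and (d) only in the
constructions.
\end{subsec}

\section{The Hopf algebras of types (III)--(V)}
\label{examples}

We recall the three families from \cite[\S1]{GZ1} and then show that
the list has no unexpected repetitions. The following fact is needed
both to construct type (IV) and to recognize it.

\begin{lemma}
\label{qbinom}
Let $p\ge2$, and let $u,v$ be elements of a $k$-algebra with
$vu=\zeta uv$, where $\zeta\in\kx$. If $\zeta$ has order $p$, then
$(u+v)^p=u^p+v^p$. The converse holds if the products $u^{p-c}v^c$, for
$0\le c\le p$, are linearly independent.
\end{lemma}

\begin{proof}
The coefficient of $u^{p-c}v^c$ in $(u+v)^p$ is the Gaussian binomial
coefficient $\binom pc_\zeta$, which vanishes for $0<c<p$ when $\zeta$
has order $p$. For the converse, the case $c=1$ gives
$1+\zeta+\dots+\zeta^{p-1}=0$, so $\zeta$ has order $e>1$ dividing $p$.
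Then $(u+v)^p=(u^e+v^e)^{p/e}$, and $u^e$ commutes with $v^e$. The
coefficient of $u^{p-e}v^e$ is therefore $p/e\ne0$, whence $e=p$.
\end{proof}

\begin{construction}
\label{conA}
For $n\ge0$ and $q\in\kx$, the algebra
$A(n,q)=k\langle x^{\pm1},y\mid xy=qyx\rangle$ is a Hopf algebra with
$x$ grouplike and $\Delta(y)=y\otimes1+x^n\otimes y$.
\end{construction}

\begin{construction}
\label{conB}
Take $n\ge1$, $s\ge2$ and pairwise coprime integers $1<p_1<\dots<p_s$,
and put $m=p_1\cdots p_s$ and $m_i=m/p_i$. Take a positive divisor
$p_0$ of $n$ coprime to $m$, and $q\in\kx$ of order $(n/p_0)m$. Let
$B(n,p_0,\dots,p_s,q)$ be the subalgebra of
$k\langle x^{\pm1},y\mid xy=qyx\rangle$ generated by $x^{\pm1}$ and the
elements $y_i=y^{m_i}$, $1\le i\le s$. It is a Hopf algebra with $x$
grouplike and
\begin{equation}
\label{uv}\tag{E1.3.1}
\Delta(y_i)=u_i+v_i,\qquad\text{where}\quad
u_i=y_i\otimes1,\quad v_i=x^{nm_i}\otimes y_i .
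\end{equation}
\end{construction}

\begin{construction}
\label{conC}
For $n\ge2$, the algebra
$C(n)=k[y^{\pm1}]\bigl[x;(y^n-y)\frac d{dy}\bigr]$ is a Hopf algebra
with $y$ grouplike and $\Delta(x)=x\otimes y^{n-1}+1\otimes x$.
\end{construction}

\begin{remark}
\label{order}
Fix $n,p_1,\dots,p_s$. A scalar $q$ is allowed in Construction
\ref{conB} for some $p_0$ (necessarily unique) exactly when $q^n$ has
order $m$. Indeed, if $q$ has order $\ell$, then $q^n$ has order
$\ell/\gcd(\ell,n)$. In the construction, $\gcd(\ell,n)=n/p_0$, so this
order is $m$. Conversely, if it is $m$, take $p_0=n/\gcd(\ell,n)$.
\end{remark}

\begin{proof}[Verification of the constructions]
Let $\eps$ be $1$ on the grouplike generator and $0$ on the skew
primitive ones. It is enough to see that $\Delta$ respects the defining
relations. The bialgebra axioms can then be checked on generators, and
\ref{conventions}(d) applies to the filtration by $y$-degree (by
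$x$-degree for $C(n)$). There is nothing to do for $A(n,q)$, and for
$C(n)$ we have
$[x\otimes y^{n-1}+1\otimes x,\,y\otimes y]=y^n\otimes y^n-y\otimes y$.

In Construction \ref{conB}, the relations $y_iy_j=y_jy_i$ and
$y_i^{p_i}=y_j^{p_j}$ reduce each monomial in the $y_i$ to the form
$y_1^{d_1}\cdots y_s^{d_s}$ with $d_i<p_i$ for $i\ge2$. These monomials
have distinct $y$-degrees, since $\sum_j d_jm_j$ determines each $d_i$
modulo $p_i$. So these relations, together with $xy_i=q^{m_i}y_ix$,
present the algebra. The last relation is clearly respected. For the
others, note that
\begin{equation}
\label{vu}\tag{E1.5.1}
v_iu_j=q^{nm_im_j}u_jv_i .
\end{equation}
By Remark \ref{order}, the scalar here is $1$ if $i\ne j$ and has order
$p_i$ if $i=j$. Thus the elements $u_i+v_i$ commute, and by Lemma
\ref{qbinom} the power
$(u_i+v_i)^{p_i}=y^m\otimes1+x^{nm}\otimes y^m$ is independent of $i$.
\end{proof}

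\begin{proposition}
\label{noniso}
Two different entries in the list of Theorem {\rm\ref{main}} are
isomorphic Hopf algebras if and only if they are $A(0,q)$ and
$A(0,q^{-1})$ for some $q$.
\end{proposition}

\begin{proof}
Inverting $x$ gives $A(0,q)\cong A(0,q^{-1})$.

The group of grouplike elements is $\Gamma$ in type (I), trivial in
type (II), and infinite cyclic in types (III)--(V), where every unit is
a scalar times a power of the grouplike generator. Only one algebra of
type (II) is commutative. The values taken by algebra maps $H\to k$ on
a generator of the grouplikes are the $(n-1)$st roots of unity for
$C(n)$, and all of $\kx$ in types (III) and (IV). So only these last two
types remain.

Put $s=m_1=1$ and $y_1=y$ in type (III). In both types,
$H=\bigoplus_{c\in M}Ky^c$, where $K=k[x^{\pm1}]$ is the span of the
grouplikes and $M$ is the additive monoid generated by the $m_i$. We
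have $\gcd(m_1,\dots,m_s)=1$. The $m_i$ are the minimal generators of
$M$, because in type (IV) $p_i$ divides every $m_j$ except $m_i$. So
$M$ determines the type, the $m_i$, and in type (IV) the numbers
$p_i=\lcm(m_1,\dots,m_s)/m_i$.

The $y$-degree $e$ of a nonzero $h\in H$ is intrinsic: it is the rank
of the left $K$-module $H/Hh$. Indeed, $y^ch$ has degree $c+e$, so the
$y^c$ with $c\in M\setminus(e+M)$ give a basis of
$k(x)\otimes_KH/Hh$. This set of exponents is empty if $e=0$, and
otherwise has one element in each residue class modulo $e$ (it is the
Ap\'ery set of $e$).

Now let $\phi:H\to H'$ be an isomorphism, and mark the parameters of
$H'$ with primes. Since $\phi$ preserves degrees, $M=M'$. Also
$\phi(x)=x^\eta$ with $\eta=\pm1$, and $\phi(y_i)$ has leading term
$b_iy_i$ with $0\ne b_i\in K$. Apply $\phi$ to $xy_i=q^{m_i}y_ix$ and
take leading terms. This gives $(q')^{\eta m_i}=q^{m_i}$ for all $i$,
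so $q'=q^\eta$. Doing the same with \eqref{uv} gives
$$\Delta(b_i)(y_i\otimes1+x^{n'm_i}\otimes y_i)
=b_iy_i\otimes1+x^{\eta nm_i}\otimes b_iy_i .$$
Hence $\Delta(b_i)=b_i\otimes1$, so $b_i$ is a scalar, and then
$n'=\eta n$. As $n,n'\ge0$, either all parameters agree, or $n=n'=0$
and $q'=q^{-1}$.
\end{proof}

\section{Domains of GK-dimension one and other preliminaries}

\begin{lemma}
\label{drop}
Let $R$ be a proper subalgebra of a domain $A$. Suppose that $R$ is the
degree zero part of a $\ZZ$-grading of $A$, or the kernel of a locally
nilpotent derivation $\delta$ of $A$. Then $\GKdim A\ge\GKdim R+1$.
\end{lemma}

\begin{proof}
There is a nonzero $u\in A$ for which the sum $\sum_{i\ge0}Ru^i$ is
direct. In the first case, take $u$ homogeneous of nonzero degree. In
the second, take $u$ with $\delta(u)\ne0=\delta^2(u)$, and use
\begin{equation}
\label{leibniz}\tag{E2.1.1}
\delta^n(a_0+a_1u+\dots+a_nu^n)=n!\,a_n\delta(u)^n\qquad(a_i\in R).
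\end{equation}
If $V\subseteq R$ is a finite dimensional subspace containing $1$, then
$(V+ku)^{2n}$ contains $\bigoplus_{i=0}^nV^nu^i$, which has dimension
$(n+1)\dim V^n$.
\end{proof}

\begin{lemma}
\label{dimone}
Let $R$ be a domain with $\GKdim R\le1$.
\begin{enumerate}
\item[(a)] $R$ is commutative, and $R=k$ if $\GKdim R<1$.
\item[(b)] If $R$ is a Hopf algebra, then $R=k[y]$ with $y$ primitive,
or $R=k\Gamma$ for a group $\Gamma$ which embeds in $\QQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\GKdim R<1$, every element is algebraic over $k$, so $R=k$. For
commutativity we may thus assume that $R$ is affine of GK-dimension
one. By \ref{conventions}(a), inverting the nonzero central elements
gives a division algebra to which \ref{conventions}(b) applies.

(b) By \ref{conventions}(c), $R$ is a directed union of Hopf
subalgebras of the forms $k$, $k\ZZ$ and $k[y]$. Their spaces of
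primitive elements are $0$, $0$ and $ky$. So a member $k[y]$ of the
union lies in no larger member, and must equal $R$. If there is no such
member, then $R=k\Gamma$ with $\Gamma$ torsionfree and locally cyclic.
\end{proof}

The finiteness hypotheses of Theorem \ref{main} will be used only
through the next lemma.

\begin{lemma}
\label{fg}
Let $\Gamma$ be an abelian group, and $A\supseteq k\Gamma$ an algebra
which is a free left $k\Gamma$-module with basis $(z_i)$. Suppose that,
for some $g\in\Gamma$, the space $\bigoplus_ik\Gamma'z_i$ is a
subalgebra whenever $\Gamma'$ is a subgroup containing $g$. If $A$ is
affine or noetherian, then $\Gamma$ is finitely generated.
\end{lemma}

\begin{proof}
A finite generating set of $A$ lies in $\bigoplus_ik\Gamma'z_i$ for
some finitely generated $\Gamma'\ni g$, and then $\Gamma'=\Gamma$. For
the noetherian case, attach to each subgroup $\Gamma'$ the right ideal
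$JA=\bigoplus_iJz_i$, where $J$ is the kernel of
$k\Gamma\to k(\Gamma/\Gamma')$. This assignment preserves strict
inclusions, so the subgroups of $\Gamma$ satisfy the ascending chain
condition.
\end{proof}

\section{Condition \nat\ and a pair of derivations}

From here through Section \ref{nilpotent}, $H$ is an affine or
noetherian Hopf algebra satisfying \Hzrnat.

A nonsplit self-extension of the trivial module is a representation
$h\mapsto\left(\begin{smallmatrix}\eps(h)&\theta(h)\\0&\eps(h)
\end{smallmatrix}\right)$ with $\theta\ne0$. Thus \nat\ provides a
nonzero linear map $\theta:H\to k$ with
$\theta(hh')=\theta(h)\eps(h')+\eps(h)\theta(h')$. Applying $\theta$ to
the antipode axiom gives $\theta S=-\theta$. Define
$$\delta_l=(\theta\otimes\id)\Delta,\qquad
\delta_r=(\id\otimes\theta)\Delta .$$
These maps are derivations of $H$. They preserve every subcoalgebra, so
they are locally finite. Coassociativity shows that they commute and
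that \eqref{key} holds. It also gives the first line below, and the
second line follows from the counit axiom and from $\theta S=-\theta$.
\begin{gather}
\Delta\delta_l=(\delta_l\otimes\id)\Delta,\qquad
\Delta\delta_r=(\id\otimes\delta_r)\Delta,
\label{inv}\tag{E3.0.1}\\
\eps\delta_l=\eps\delta_r=\theta,\qquad
\delta_lS=-S\delta_r,\qquad\delta_rS=-S\delta_l .
\label{epsS}\tag{E3.0.2}
\end{gather}
In particular, both derivations are nonzero.

\begin{proposition}
\label{dichotomy}
Either $\delta_l$ and $\delta_r$ are locally nilpotent, or $H$ has an
algebra grading $H=\bigoplus_{i,j\in\ZZ}H_{i,j}$ such that
\begin{enumerate}
\item[(a)] $\Delta(H_{i,j})\subseteq\bigoplus_cH_{i,c}\otimes H_{c,j}$;
\item[(b)] $S(H_{i,j})\subseteq H_{-j,-i}$;
\item[(c)] $\eps(H_{i,j})=0$ for $i\ne j$;
\item[(d)] $\eps(H_{i,i})\ne0$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
At first let $i,j$ range over $k$, and let $H_{i,j}$ consist of the
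elements killed by a power of $\delta_l-i$ and by a power of
$\delta_r-j$. By local finiteness and the Leibniz rule, this grades the
algebra $H$ by the additive group $k^2$. By \eqref{inv},
$\Delta(H_{i,j})\subseteq\bigoplus_{c,c'}H_{i,c}\otimes H_{c',j}$. The
operator $\delta_r\otimes\id-\id\otimes\delta_l$ preserves each summand
and is bijective on those with $c\ne c'$, so \eqref{key} gives (a).
Parts (b) and (c) follow from \eqref{epsS}, the latter because
$\delta_l-\delta_r$ is bijective on $H_{i,j}$ when $i\ne j$.

Let $\Lambda=\{i\in k\mid\eps(H_{i,i})\ne0\}$. This is an additive
subgroup of $k$, since $\eps$ is multiplicative and $\eps S=\eps$. If
$H_{i,j}\ne0$, then $i,j\in\Lambda$ by (a), (c) and the counit axiom.
So if $\Lambda=0$, both derivations are locally nilpotent.

Suppose that $\Lambda\ne0$, and write $t^i$ for the basis elements of
$k\Lambda$. Sending $h\in H_{i,j}$ to $\eps(h)t^i$ defines an algebra
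map from $H$ onto $k\Lambda$. By Lemma \ref{fg} with $A=k\Lambda$, the
torsionfree group $\Lambda$ is finitely generated, so it maps onto
$\ZZ$. Applying such a surjection to both indices gives a coarser
grading with properties (a)--(d).
\end{proof}

In the second case of the proposition we fix such a grading and say
that $H$ is \emph{bigraded}.

\section{$H$ bigraded and $H_{i,j}=0$ for all $i\ne j$}
\label{diag}

Assume in this section that $H=\bigoplus_iH_{i,i}$. By Proposition
\ref{dichotomy}, each $H_{i,i}$ is a nonzero subcoalgebra, and
$R=H_{0,0}$ is a Hopf subalgebra. Lemmas \ref{drop} and \ref{dimone}
show that $R=k[y]$, or $R=k\Gamma$ with $\Gamma$ embedded in $\QQ$.

The eigenvalue argument in the next proof is the simplest case of
H.~Hopf's classical bound for bilinear maps without zero divisors.

\begin{lemma}
\label{grouplike}
$H_{1,1}$ contains a grouplike element.
\end{lemma}

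\begin{proof}
Choose a simple subcoalgebra $C\subseteq H_{-1,-1}$. It is a matrix
coalgebra, hence the coefficient space of a right comodule $V$ with
$\dim C=(\dim V)^2$. The comodule $W=V\otimes V^*$ has coefficient
space $CS(C)\subseteq R$, so it is an $R$-comodule. If $R=k\Gamma$,
then $W$ is $\Gamma$-graded, and its coefficient space is spanned by
the degrees that occur. If $R=k[y]$, the coaction is
$w\mapsto\sum_iT^i(w)\otimes y^i/i!$ for a nilpotent operator $T$ on
$W$, and only exponents $i<\dim W$ occur. In both cases
$$\dim CS(C)\le\dim W=\dim C .$$

Since $H$ is a domain, right multiplication by any nonzero $b\in S(C)$
is therefore a bijection $\mu_b:C\to CS(C)$. Given $b'\in S(C)$, let
$\lambda$ be an eigenvalue of $\mu_b^{-1}\mu_{b'}$. Then
$\mu_{b'-\lambda b}$ is not injective, so $b'=\lambda b$. Thus
$\dim S(C)\le1$. Since $\eps S=\eps$, the subcoalgebra
$S(C)\subseteq H_{1,1}$ is nonzero, so it is spanned by a grouplike
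element.
\end{proof}

\begin{theorem}
\label{thmdiag}
If $H$ is bigraded and $H_{i,j}=0$ for all $i\ne j$, then $H$ is of
type {\rm(I)} or $H\cong A(0,q)$ for some $q\in\kx$.
\end{theorem}

\begin{proof}
Let $x\in H_{1,1}$ be grouplike. Then $H=\bigoplus_{i\in\ZZ}Rx^i$, and
conjugation by $x$ is a Hopf algebra automorphism of $R$. If $R=k[y]$,
this automorphism preserves the space $ky$ of primitive elements, so
$H\cong A(0,q)$.

Let $R=k\Gamma$. As $\GKdim H=2$, there is some $\gamma\ne1$ in
$\Gamma$. Viewed inside $\QQ$, conjugation by $x$ is multiplication by
some $a\in\QQ^\times$. Suppose that $a\ne\pm1$. By the rational root
test, $a$ is not a root of a nonzero polynomial with coefficients in
$\{0,\pm1\}$. As in the usual argument for Baumslag--Solitar groups,
the $2^N$ grouplike elements
$$(\gamma^{e_0}x)(\gamma^{e_1}x)\cdots(\gamma^{e_{N-1}}x)
=\gamma^{\sum_ie_ia^i}x^N\qquad(e_i\in\{0,1\})$$
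are then distinct. So $\dim(kx+k\gamma x)^N=2^N$ for all $N$, which is
impossible. Hence $a=\pm1$, and $x$ normalizes every subgroup of
$\Gamma$. By Lemma \ref{fg}, $\Gamma$ is infinite cyclic, and $H$ is of
type (I).
\end{proof}

\section{$H$ bigraded and $H_{i,j}\ne0$ for some $i\ne j$}
\label{offdiag}

\begin{theorem}
\label{thmoff}
If $H$ is bigraded and $H_{i,j}\ne0$ for some $i\ne j$, then $H$ is of
type {\rm(IV)} or $H\cong A(n,q)$ for some $n\ge1$ and $q\in\kx$.
\end{theorem}

\begin{proof}
Put $R=\bigoplus_iH_{i,0}$ and $N=\{i\mid H_{i,0}\ne0\}$. Then $N$ is a
submonoid of $\ZZ$, and it is nonzero because
$H_{i,j}H_{-j,-j}\subseteq H_{i-j,0}$. Write $N=nM$ with $n=\gcd N>0$.
By Lemmas \ref{drop} and \ref{dimone}, $R$ is commutative of
transcendence degree at most one. Inverting its nonzero homogeneous
elements gives a Laurent polynomial ring $F[y^{\pm1}]$, where $F$ is a
field and $y$ has degree $n$. The bound on transcendence degree forces
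$F=k$. Hence $H_{nc,0}=ky^c$ for $c\in M$.

If $M$ had elements of both signs, it would contain $\pm c$ for some
$c\ne0$. Then $y^c$ would be a unit of $H$, although $\eps(y^c)=0$ by
Proposition \ref{dichotomy}(c). So, after negating both indices and
inverting $y$ if necessary, $M\subseteq\ZZ_{\ge0}$.

Choose $x\in H_{1,1}$ with $\eps(x)=1$. It is a unit, since
$0\ne xH_{-1,-1}\subseteq H_{0,0}=k$ and $H$ is a domain. Thus
$H_{i,j}=H_{i-j,0}\,x^j$, and the elements $y^cx^j$ ($c\in M$,
$j\in\ZZ$) form a basis of $H$. Conjugation by $x$ extends from $R$ to
a graded automorphism of $k[y^{\pm1}]$, so there is $q\in\kx$ with
$xy^c=q^cy^cx$ for all $c\in M$.

Let $m_1>\dots>m_s$ be the minimal generators of $M$, that is, the
positive elements which are not sums of two positive elements of $M$.
They are finite in number, since no two are congruent modulo the least
one. Put $y_i=y^{m_i}$. A component $H_{i,j}$ vanishes unless
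$i-j\in nM$, so Proposition \ref{dichotomy}(a) gives
$$\Delta(x)\in H_{1,1}\otimes H_{1,1},\qquad
\Delta(y_i)\in H_{nm_i,0}\otimes H_{0,0}+H_{nm_i,nm_i}\otimes H_{nm_i,0}.$$
These components are one-dimensional. By the counit axiom, $x$ is
grouplike and $\Delta(y_i)=u_i+v_i$ as in \eqref{uv}. If $s=1$, then
$m_1=1$ and $H\cong A(n,q)$.

Let $s\ge2$. It remains to check the numerical conditions of
Construction \ref{conB}. For $i\ne j$, write
$L=\lcm(m_i,m_j)=am_i=bm_j$. Then $a$ and $b$ are coprime, and
$a,b\ge2$ by minimality. In
$$(u_i+v_i)^a=\Delta(y^L)=(u_j+v_j)^b,$$
any $y$-degree occurring in the second tensor factor is a multiple of
both $m_i$ and $m_j$, so it is $0$ or $L$. Hence
$(u_i+v_i)^a=u_i^a+v_i^a$. By \eqref{vu} and Lemma \ref{qbinom}, $a$ is
the order of $q^{nm_i^2}$. Call this order $p_i$; it does not depend on
$j$. In the same way $b=p_j$.

Thus $1<p_1<\dots<p_s$ are pairwise coprime, and $m=p_im_i$ is
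independent of $i$. The integer $m/(p_1\cdots p_s)$ divides every
$m_i$, so it equals $1$. The order of $q^n$ divides $p_im_i^2=mm_i$ for
all $i$, so it divides $m$. It is also divisible by every $p_i$, so it
equals $m$. By Remark \ref{order}, $H$ is of type (IV).
\end{proof}

\section{$\delta_l$ and $\delta_r$ locally nilpotent}
\label{nilpotent}

Assume in this section that both derivations are locally nilpotent, and
put $R=\ker\delta_r$. By Lemma \ref{drop}, $\GKdim R\le1$.

\begin{lemma}
\label{slice}
$R$ equals $\ker\delta_l$ and is a Hopf subalgebra of $H$. Moreover,
$1\in\delta_r(H)$.
\end{lemma}

\begin{proof}
The derivation $\delta_l$ preserves $R$. If it is nonzero on $R$, its
kernel in $R$ is $k$, by Lemmas \ref{drop} and \ref{dimone}(a). Local
nilpotence then gives $u\in R$ with $\delta_l(u)=1$, and
$1=\eps\delta_l(u)=\eps\delta_r(u)=0$, which is absurd. So
$R\subseteq\ker\delta_l$, and equality follows by symmetry. Now
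\eqref{inv} and \eqref{epsS} give
$\Delta(R)\subseteq(R\otimes H)\cap(H\otimes R)=R\otimes R$ and
$S(R)\subseteq R$.

The ideal $I=R\cap\delta_r(H)$ of $R$ is nonzero by local nilpotence,
and $\Delta(I)\subseteq R\otimes I$ by \eqref{inv}. By the counit
axiom, some $a\in I$ has $\eps(a)=1$. Then $1=\sum S(a_1)a_2\in I$.
\end{proof}

By Lemma \ref{dimone}(b), $R=k[y]$ or $R=k\Gamma$. In the latter case
let $\tau:R\to k$ take the coefficient of the identity of $\Gamma$, so
that $(\tau\otimes\id)\Delta(a)=\tau(a)1$ for $a\in R$.

The second half of the next proof shows that a $2$-cocycle of the
coalgebra $R$ is a coboundary. For this way of producing skew primitive
elements, see \cite{SV} and \cite[Lemma 2.3]{WZZ2}.

\begin{lemma}
\label{skew}
There are $x\in H$ and a grouplike $g\in R$ such that $\delta_r(x)=1$
and $\Delta(x)=x\otimes g+1\otimes x$.
\end{lemma}

\begin{proof}
Choose $x$ with $\delta_r(x)=1$ and $\eps(x)=0$, and put
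$g=\delta_l(x)$. Then $g\in R$ because the derivations commute, and
$\eps(g)=\eps\delta_r(x)=1$. Write
$$\Delta(x)=x\otimes g+1\otimes x+u .$$
Applying $\id\otimes\delta_r$ and using \eqref{inv} shows that
$u\in H\otimes R$. Hence $(\id\otimes\delta_l)\Delta(x)=1\otimes g$,
and \eqref{key} gives $(\delta_r\otimes\id)(u)=0$. So $u\in R\otimes R$.
Applying $\delta_l\otimes\id$ now gives $\Delta(g)=g\otimes g$. The
counit and coassociativity axioms for $x$ yield
$(\eps\otimes\id)(u)=0$ and
\begin{equation}
\label{cocycle}\tag{E6.2.1}
u\otimes g+(\Delta\otimes\id)(u)=1\otimes u+(\id\otimes\Delta)(u).
\end{equation}
It suffices to find $v\in R$ with
\begin{equation}
\label{cobound}\tag{E6.2.2}
v\otimes g+1\otimes v=u+\Delta(v),
\end{equation}
for then $x+v$ has the required properties.

If $R=k\Gamma$, apply $\tau\otimes\id\otimes\id$ to \eqref{cocycle}.
The result is \eqref{cobound} with $v=(\tau\otimes\id)(u)$.

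If $R=k[y]$, then $g=1$. Regard $u$ as a polynomial in two variables,
so that $u(0,c)=0$ and $u(a,b)+u(a+b,c)=u(b,c)+u(a,b+c)$. Let $u'$ be
its derivative in the first variable. Differentiating at $a=0$ gives
$u'(b,c)=u'(0,b+c)-u'(0,b)$. Take $v\in k[y]$ with $v(0)=0$ and
$dv/dy=-u'(0,y)$. Then $u(b,c)$ and $v(b)+v(c)-v(b+c)$ have the same
derivative in $b$, and both vanish at $b=0$. So they are equal, which
is \eqref{cobound}.
\end{proof}

\begin{theorem}
\label{thmnil}
If $\delta_l$ and $\delta_r$ are locally nilpotent, then $H$ is of type
{\rm(II)} or {\rm(V)}, or $H\cong A(n,1)$ for some $n\ge0$.
\end{theorem}

\begin{proof}
Take $x$ and $g$ from Lemma \ref{skew}. If $\delta_r^{i+1}(h)=0$, then
$\delta_r^i$ kills $h-\delta_r^i(h)x^i/i!$. Induction and
\eqref{leibniz} therefore give $H=\bigoplus_{i\ge0}Rx^i$. In
particular, $R\ne k$. Also $[x,R]\subseteq R$, since
$\delta_r([x,a])=[1,a]=0$ for $a\in R$.

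If $R=k[y]$, then $x$ and $y$ are primitive. So $[x,y]$ is a primitive
element of $R$, and lies in $ky$. Thus $\fg=kx\oplus ky$ is a Lie
algebra, and $H\cong U(\fg)$ because the $y^jx^i$ form a basis of $H$.
After rescaling $x$, this is type (II).

Let $R=k\Gamma$. For $\gamma\in\Gamma$, the element
$w=\gamma^{-1}x\gamma-x$ of $R$ satisfies
$\Delta(w)=w\otimes g+1\otimes w$. Applying $\tau\otimes\id$ gives
$w=\tau(w)(1-g)$. We obtain the relation
$$[x,\gamma]\in k\,\gamma(g-1)\qquad(\gamma\in\Gamma),$$
familiar from Hopf Ore extensions of group algebras \cite{Pa}. It shows
that $\bigoplus_ik\Gamma'x^i$ is a subalgebra for every subgroup
$\Gamma'\ni g$. By Lemma \ref{fg}, $\Gamma$ is infinite cyclic. Choose
its generator $y$ so that $g=y^{n-1}$ with $n\ge1$. Then
$[x,y]\in k(y^n-y)$. If $[x,y]\ne0$, then $n\ge2$, and rescaling $x$
gives $H\cong C(n)$. If $[x,y]=0$, the grouplike element $y^{-1}$ and
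the skew primitive element $xg^{-1}$ identify $H$ with $A(n-1,1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Each algebra in the list is a skew polynomial or skew Laurent ring over
a commutative affine algebra. It is therefore affine, and noetherian by
the Hilbert basis theorem.

Conversely, let $H$ satisfy \Hzrnat\ and be affine or noetherian. By
Proposition \ref{dichotomy}, one of Theorems \ref{thmdiag},
\ref{thmoff} and \ref{thmnil} applies, so $H$ is isomorphic to a member
of the list. The statement about coincidences is Proposition
\ref{noniso}. \qed

\begin{thebibliography}{HTWZ}

\bibitem[Bo]{Bo} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed.,
Springer, New York, 1991.

\bibitem[BZ1]{BZ1} K.A. Brown and J.J. Zhang, \emph{Prime regular Hopf
algebras of GK-dimension one}, Proc. London Math. Soc. \textbf{101}
(2010), 260--302.

\bibitem[BZ2]{BZ2} K.A. Brown and J.J. Zhang, \emph{Survey on Hopf
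algebras of GK-dimension 1 and 2}, arXiv:2003.14251.

\bibitem[GS]{GS} P. Gille and T. Szamuely, \emph{Central Simple Algebras
and Galois Cohomology}, Cambridge Univ. Press, Cambridge, 2006.

\bibitem[GZ1]{GZ1} K.R. Goodearl and J.J. Zhang, \emph{Noetherian Hopf
algebra domains of Gelfand-Kirillov dimension two}, J. Algebra
\textbf{324} (2010), 3131--3168; arXiv:0905.0621.

\bibitem[GZ2]{GZ2} K.R. Goodearl and J.J. Zhang, \emph{Non-affine Hopf
algebra domains of Gelfand-Kirillov dimension two}, Glasgow Math. J.
\textbf{59} (2017), 563--593; arXiv:1606.04177.

\bibitem[HTWZ]{HTWZ} H. Huang, X. Tang, X. Wang and J.J. Zhang,
\emph{When are noetherian Hopf algebras affine?}, arXiv:2611.41147.

\bibitem[Mon]{Mon} S. Montgomery, \emph{Hopf Algebras and Their Actions
on Rings}, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc.,
Providence, 1993.

\bibitem[Pa]{Pa} A.N. Panov, \emph{Ore extensions of Hopf algebras},
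Math. Notes \textbf{74} (2003), 401--410.

\bibitem[SW]{SW} L.W. Small and R.B. Warfield, Jr., \emph{Prime affine
algebras of Gelfand-Kirillov dimension one}, J. Algebra \textbf{91}
(1984), 386--389.

\bibitem[SV]{SV} D. \c{S}tefan and F. Van Oystaeyen, \emph{Hochschild
cohomology and the coradical filtration of pointed coalgebras:
applications}, J. Algebra \textbf{210} (1998), 535--556.

\bibitem[WZZ1]{WZZ1} D.-G. Wang, J.J. Zhang and G. Zhuang, \emph{Hopf
algebras of GK-dimension two with vanishing Ext-group}, J. Algebra
\textbf{388} (2013), 219--247; arXiv:1105.0033.

\bibitem[WZZ2]{WZZ2} D.-G. Wang, J.J. Zhang and G. Zhuang,
\emph{Primitive cohomology of Hopf algebras}, J. Algebra \textbf{464}
(2016), 36--96; arXiv:1411.4672.

\bibitem[Wa]{Wa} W.C. Waterhouse, \emph{Introduction to Affine Group
Schemes}, Springer, New York, 1979.

\end{thebibliography}

\end{document}
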